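\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\f\varphi
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\Q{\mathcal Q}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\D{{\scriptscriptstyle\mathrm D}}
\def\st{\mathrm s}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}}
\def\N{\operatorname{N}}
\def\pp{\operatorname{p}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\Coker{\operatorname{Coker}}
\def\rank{\operatorname{rank}}
\def\Hilb{\operatorname{Hilb}}
\newcommand{\ty}[2]{(#1\,|\,#2)}

\begin{document}

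\title[Semi-stable plane sheaves of multiplicity six]
{A short proof of the classification of semi-stable plane sheaves of multiplicity six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Maican's classification of the semi-stable sheaves of dimension 1 and multiplicity 6 on the complex projective plane. We show that, with one exception up to twist and duality, instability of such a sheaf is visible as a block of zeros in the matrix of its minimal resolution. The classification follows from this and a count of the possible degrees. We also recover the codimensions of the strata, their presentation as quotients and their geometric descriptions.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Write $\M(r,\chi)$ for the moduli space of Gieseker semi-stable sheaves on $\P^2(\C)$ whose Hilbert polynomial is $rm+\chi$. By Le Potier \cite{lepotier} it is irreducible and projective, of dimension $r^2+1$. The sheaves were classified by their resolutions for $r=4$ by Dr\'ezet and Maican \cite{quartics}, and for $r=5,6$ by Maican \cite{quintics,sextics}. Twisting and duality \cite{duality} reduce the case $r=6$ to $\chi=1,2,3,0$.

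The proof in \cite{sextics} takes one set of cohomological conditions at a time. A resolution is extracted, usually from a Beilinson spectral sequence. Destabilising subsheaves are then ruled out with the help of \cite{two-notions} and of the classification in lower multiplicities. Further arguments show that no other cohomological conditions occur.

We prove the same theorem without spectral sequences and without any earlier classification. The new ingredient is theorem \ref{criterion}. If $\F'$ is the maximal destabilising subsheaf of a sheaf $\F$ of multiplicity $6$, then the minimal resolutions of $\F'$ and $\F/\F'$ fit together to give the minimal resolution of $\F$, except in one explicit case. This follows from two estimates for the mean of a set of integers. Semi-stability can therefore be read off the matrix.

The closest earlier work is that of Yuan \cite{yuan}. She uses non-minimal resolutions $\E(-1)\to\E$ and shows, by examining cases, that for $\M(4,1)$ and $\M(5,1)$, among others, stability can be tested on direct summands of $\E$. The labels used below are Le Potier's spectrum shifted by one. That the spectrum of a semi-stable sheaf has no gaps is due to him \cite{lepotier}, and Choi and Chung \cite{choi-chung} derived cohomology bounds from it. Inequalities like those defining our connected types appear in \cite{denaeghel,chiantini-migliore}. In section 4 we follow the method of \cite{quartics} for categorical quotients and that of \cite{drezet-trautmann,quintics} for projective bundles, treating all strata together.

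Section 2 contains the stability criteria, section 3 the classification, and section 4 the study of the strata. The rest of this section states the results.

\subsection{Notations and conventions}

The slope of a sheaf $\F$ with Hilbert polynomial $rm+\chi$ is $\pp(\F)=\chi/r$. We write $S^d$ for the space of forms of degree $d$ in $X,Y,Z$. The Hilbert scheme of $n$ points in $\P^2$ is $\Hilb(n)$, and $\Hilb(6,n)$ is the flag Hilbert scheme of $n$ points on a sextic. Subvarieties carry the reduced structure.

A $q\times p$ matrix with entries in an $n$-dimensional vector space is \emph{semi-stable} (as a Kronecker module) if $p'/p+q'/q\le1$ for every zero submatrix of size $q'\times p'$, in any bases. The moduli space of these matrices is $\N(n,p,q)$.

A morphism
\[
\f\colon\A=\bigoplus\O(a_j)\longrightarrow\B=\bigoplus\O(b_i),\qquad a_1\le a_2\le\cdots,\quad b_1\le b_2\le\cdots,
\]
has \emph{type} $\ty{a_1a_2\ldots}{b_1b_2\ldots}$, where we write $\bar k$ for $-k$. We view $\f$ as a matrix whose columns have \emph{twists} $a_j$ and whose rows have twists $b_i$. The submatrix $\f_{kl}$ consists of the rows with the $k$-th smallest value of the twist and the columns with the $l$-th smallest value. Morphisms in the same orbit of $\Aut(\A)\times\Aut(\B)$ are \emph{equivalent}. We call $\f$ \emph{minimal} if no entry is a non-zero constant.

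A \emph{block} of $\f$ consists of $k\ge1$ columns and $k$ rows of an equivalent matrix, such that these columns vanish outside these rows. A \emph{coblock} consists of $k\ge1$ rows and $k$ columns of an equivalent matrix, such that these rows vanish outside these columns. The type of a block is the type of its $k\times k$ submatrix.

Semicolons in a type mark a \emph{cut}, that is, decompositions $\A=\A^-\oplus\A^+$ and $\B=\B^-\oplus\B^+$ for which
\[
\f=\begin{bmatrix}\f^-&0\\ \theta&\f^+\end{bmatrix},\qquad \f^\pm\colon\A^\pm\to\B^\pm .
\]
We allow $\A^+=0$ or $\B^-=0$. Finally, for a matrix of type $\ty{\bar3\bar2\bar2}{\bar1\bar1}$ with columns $q,l_1,l_2$ we consider the condition
\[
\tag{$*$}
\begin{gathered}
d=\det(l_1,l_2)\ne0,\\
\det(q,l_1)\text{ and }\det(q,l_2)\text{ are linearly independent in }S^3/dS^1 .
\end{gathered}
\]

\subsection{The classification theorem}

The second column of Tables 1--3 lists
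\[
\h^0(\F(-1)),\quad \h^1(\F),\quad \h^0(\F\otimes\Omega^1(1)).
\]
In Table 4 the last of these is replaced by $\h^1(\F(1))$. A semi-stable sheaf is \emph{of class $i$} if it has the numbers listed for $X_i$. We denote by $X_i$ the set of points of $\M(6,\chi)$ given by sheaves of class $i$. The subsets $X_i^\st\subset X_i^\circ\subset X_i$ are given by the stable, respectively polystable, sheaves of class $i$.

Let $\A_i,\B_i$ be the bundles of the longest type listed for $X_i$. Let $W_i\subset\Hom(\A_i,\B_i)$ be the set of injective morphisms whose cokernel is semi-stable of class $i$. The group $G_i=(\Aut(\A_i)\times\Aut(\B_i))/\C^*$ acts on $W_i$. Let $W_i^\circ\subset W_i$ be the preimage of $X_i^\circ$.

\begin{theorem}[Maican \cite{sextics}]\label{main}
Let $\chi\in\{1,2,3,0\}$.
\begin{enumerate}
\item[(i)] Every semi-stable sheaf with Hilbert polynomial $6m+\chi$ belongs to exactly one class of the table for $\chi$. The sheaves of class $i$ are exactly the cokernels of the injective minimal morphisms that have a type listed for $X_i$ and satisfy the condition next to it.
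\item[(ii)] Each $X_i$ is irreducible of the stated codimension, and $X_i^\circ$ is locally closed. The map $W_i^\circ\to X_i^\circ$ is a categorical quotient by $G_i$. It is a geometric quotient over $X_i^\st$, and a good quotient if $i=0$.
\item[(iii)] The strata have the descriptions given in subsections 1.3--1.6.
\end{enumerate}
\end{theorem}

In the tables, a row or a column is called \emph{independent} if its entries are linearly independent. \emph{Independent minors} means linearly independent maximal minors. The forbidden patterns of zeros in \cite{sextics} are written here as forbidden blocks or coblocks.

\subsection{The moduli space $\M(6,1)$}

All points are stable. The strata $X_0$, $X_2$, $X_3$ are open in bundles with fibres $\P^{17}$, $\P^{21}$, $\P^{23}$ over $\N(3,5,4)$, $\mathbf Y\times\P^2$, $\P^2\times\N(3,2,3)$. Here $\mathbf Y$ is the quotient of the set of matrices satisfying $(*)$; it is smooth and projective of dimension $10$. Moreover $X_5\simeq\Hilb(6,2)$.

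\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|p{5.4cm}|c|}
\multicolumn{5}{c}{Table 1. The sheaves with $\chi=1$.}\\
\hline
&cohom.&type&condition&codim.\\ \hline
$X_0$&$0,0,0$&$\ty{\bar2\bar2\bar2\bar2\bar2;}{\bar1\bar1\bar1\bar1;0}$&$\f^-$ semi-stable&0\\ \hline
$X_1$&$0,1,0$&$\ty{\bar3\bar2\bar2}{\bar100}$&no block of type $\ty{\bar2}{0}$, $\ty{\bar2\bar2}{00}$, $\ty{\bar2\bar2}{\bar10}$, $\ty{\bar3\bar2}{00}$&2\\ \hline
$X_2$&$0,1,1$&$\ty{\bar3\bar2\bar2;\bar1}{\bar1\bar1;00}$&$\f^-$ satisfies $(*)$, $\f^+$ independent&4\\ \hline
$X_3$&$0,2,2$&$\ty{\bar3\bar3;\bar1\bar1}{\bar2;000}$&$\f^-$ independent, $\f^+$ has independent minors&6\\ \hline
$X_4$&$1,2,3$&$\ty{\bar3\bar3;}{\bar1;1}$&the entries of $\f^-$ have no common factor&6\\
&&$\ty{\bar3\bar3\bar2;}{\bar2\bar1;1}$&$\f_{11}$ independent, $\f_{22}\ne0$, no block of type $\ty{\bar3\bar3}{\bar21}$&\\ \hline
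$X_5$&$1,3,4$&$\ty{\bar4;\bar1}{;01}$&$\f_{12}\ne0$, $\f_{12}\nmid\f_{22}$&8\\ \hline
\end{tabular}
\end{center}

\subsection{The moduli space $\M(6,2)$}

We have $X_0=X_0^\circ$, and $X_i=X_i^\st$ for $i\ge1$. The strata $X_1$, $X_3$, $X_4$, $X_5$ are open in bundles with fibres $\P^{20}$, $\P^{22}$, $\P^{22}$, $\P^{24}$ over $\N(3,4,3)\times\P^2$, $\Hilb(2)\times\N(3,2,3)$, $\mathbf Y$, $\P^2\times\Hilb(2)$. The stratum $X_6$ is the universal sextic $\Hilb(6,1)$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|p{5.4cm}|c|}
\multicolumn{5}{c}{Table 2. The sheaves with $\chi=2$.}\\
\hline
&cohom.&type&condition&codim.\\ \hline
$X_0$&$0,0,0$&$\ty{\bar2\bar2\bar2\bar2}{\bar1\bar100}$&no block of type $\ty{\bar2}{0}$, $\ty{\bar2\bar2}{00}$, $\ty{\bar2\bar2\bar2}{\bar100}$&0\\ \hline
$X_1$&$0,0,1$&$\ty{\bar2\bar2\bar2\bar2;\bar1}{\bar1\bar1\bar1;00}$&$\f^-$, $\f^+$ semi-stable&3\\ \hline
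$X_2$&$0,1,1$&$\ty{\bar3;\bar2\bar1}{;000}$&$\f^+$ has no block&3\\ \hline
$X_3$&$0,1,2$&$\ty{\bar3\bar2;\bar1\bar1}{\bar1;000}$&$\f_{12}\ne0$, $\f_{12}\nmid\f_{11}$, $\f^+$ has independent minors&5\\ \hline
$X_4$&$1,1,3$&$\ty{\bar3\bar2\bar2;}{\bar1\bar1;1}$&$\f^-$ has no coblock or, equivalently, satisfies $(*)$&5\\ \hline
$X_5$&$1,2,4$&$\ty{\bar3\bar3;\bar1}{\bar2;01}$&$\f^-$ independent, $\f_{22}\ne0$, $\f_{22}\nmid\f_{32}$&7\\ \hline
$X_6$&$2,3,6$&$\ty{\bar4;0}{;11}$&$\f^+$ independent&9\\ \hline
\end{tabular}
\end{center}

\subsection{The moduli space $\M(6,3)$}

We have $X_i=X_i^\circ$ for $i=0,1,4$, and $X_i=X_i^\st$ for $i=2,5,6,7$. For $X_3$ and its dual $X_3^\D$ we have $X^\circ=X^\st$.

The stratum $X_0$ is open in $\N(6,3,3)$, $X_1$ is birational to $\P^{36}$, and $X_7\simeq\P^{27}$. The sets $X_2$, $X_3^\st$, $X_4^\st$ are open in $\P^{21}$-bundles over $\N(3,3,2)\times\N(3,2,3)$, over $\N(3,3,4)$, and over a $\P^6$-bundle on $\P^5$. The strata $X_5$, $X_6$ are open in bundles with fibres $\P^{23}$, $\P^{25}$ over $\Hilb(2)\times\Hilb(2)$, $\P^2\times\P^2$.

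\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|p{5.4cm}|c|}
\multicolumn{5}{c}{Table 3. The sheaves with $\chi=3$.}\\
\hline
&cohom.&type&condition&codim.\\ \hline
$X_0$&$0,0,0$&$\ty{\bar2\bar2\bar2}{000}$&none&0\\ \hline
$X_1$&$0,0,1$&$\ty{\bar2\bar2\bar2\bar1}{\bar1000}$&no block of type $\ty{\bar1}{0}$, $\ty{\bar2\bar1}{00}$, $\ty{\bar2\bar2\bar1}{000}$&1\\ \hline
$X_2$&$0,0,2$&$\ty{\bar2\bar2\bar2;\bar1\bar1}{\bar1\bar1;000}$&$\f^-$, $\f^+$ semi-stable&4\\ \hline
$X_3$&$0,1,3$&$\ty{\bar3;\bar1\bar1\bar1}{;0000}$&$\f^+$ semi-stable&4\\ \hline
$X_3^\D$&$1,0,3$&$\ty{\bar2\bar2\bar2\bar2;}{\bar1\bar1\bar1;1}$&$\f^-$ semi-stable&4\\ \hline
$X_4$&$1,1,3$&$\ty{\bar3\bar2}{01}$&$\f_{12}\ne0$&5\\ \hline
$X_5$&$1,1,4$&$\ty{\bar3\bar2;\bar1}{\bar1;01}$&$\f_{12},\f_{23}\ne0$, $\f_{12}\nmid\f_{11}$, $\f_{23}\nmid\f_{33}$&6\\ \hline
$X_6$&$2,2,6$&$\ty{\bar3\bar3;0}{\bar2;11}$&$\f^-$, $\f^+$ independent&8\\ \hline
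$X_7$&$3,3,8$&$\ty{\bar4}{2}$&none&10\\ \hline
\end{tabular}
\end{center}

\subsection{The moduli space $\M(6,0)$}

We have $X_i=X_i^\circ$ for $i=0,2,4$. The set $X_1^\circ$ is $X_1$ without the points $[\O_{C_1}\oplus\O_{C_2}]$, where $C_1,C_2$ are cubics. For $X_3$ and its dual $X_3^\D$ we have $X^\circ=X^\st$.

The stratum $X_0$ is open in $\N(3,6,6)$. Both $X_3^\st$ and $(X_3^\D)^\st$ are isomorphic to the set of pairs $(C,Z)\in\Hilb(6,3)$ for which $Z$ lies on no line. The set $X_4^\st$ is isomorphic to the set of pairs for which $Z$ lies on a line not contained in $C$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|p{5.2cm}|c|}
\multicolumn{5}{c}{Table 4. The sheaves with $\chi=0$.}\\
\hline
&cohom.&type&condition&codim.\\ \hline
$X_0$&$0,0,0$&$\ty{\bar2\bar2\bar2\bar2\bar2\bar2}{\bar1\bar1\bar1\bar1\bar1\bar1}$&none&0\\ \hline
$X_1$&$0,1,0$&$\ty{\bar3\bar2\bar2\bar2}{\bar1\bar1\bar10}$&$\f_{12}$ semi-stable&1\\ \hline
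$X_2$&$0,2,0$&$\ty{\bar3\bar3}{00}$&none&4\\
&&$\ty{\bar3\bar3;\bar2}{\bar2;00}$&$\f^-$, $\f^+$ independent&\\
&&$\ty{\bar3\bar3;\bar1}{\bar1;00}$&$\f^-$, $\f^+$ independent&\\
&&$\ty{\bar3\bar3\bar2\bar1}{\bar2\bar100}$&$\f_{11}$, $\f_{33}$ independent, $\f_{22}\ne0$&\\ \hline
$X_3$&$0,3,1$&$\ty{\bar4;\bar1\bar1}{;000}$&$\f^+$ has independent minors&7\\ \hline
$X_3^\D$&$1,3,0$&$\ty{\bar3\bar3\bar3;}{\bar2\bar2;1}$&$\f^-$ has independent minors&7\\ \hline
$X_4$&$1,3,1$&$\ty{\bar4\bar2}{\bar11}$&$\f_{12}\ne0$&8\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Minimal resolutions}

Let $\F$ be a pure sheaf of dimension $1$ on $\P^2$. The graded module $\bigoplus_t\H^0(\F(t))$ is Cohen--Macaulay of dimension $2$. Its minimal free resolution gives an exact sequence
\[
0\longrightarrow\A\stackrel{\f}{\longrightarrow}\B\longrightarrow\F\longrightarrow0
\]
with $\f$ a minimal $n\times n$ matrix, cf.\ \cite[theorem A]{beauville}. The \emph{type of $\F$} is the type of $\f$.

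Conversely, the cokernel of an injective square matrix is pure, and the matrix resolves its graded module because $\H^1(\A(t))=0$ for all $t$. Such a matrix is therefore equivalent to the direct sum of the minimal one and an identity matrix. In particular, injective square matrices of the same type are equivalent if and only if their cokernels are isomorphic.

Let $\f$ be minimal and injective. Then $a_i<b_i$ for all $i$, since otherwise the first $i$ rows vanish outside the first $i-1$ columns. The \emph{labels} of $\F$ are the elements of the intervals
\[
I_i=\{a_i+2,\dots,b_i+1\},\qquad 1\le i\le n,
\]
counted with repetition. Since $\h^0(\O(k))-\h^0(\O(k-1))=\max(k+1,0)$, summing over the labels $e$ gives
\begin{equation}\label{coh}
\h^0(\F(t))=\sum_e\max(e+t,0),\qquad \h^1(\F(t))=\sum_e\max(-e-t,0).
\end{equation}
Thus the multiplicity of $\F$ is the number of labels, and \emph{the slope of $\F$ is the mean of its labels}. It is also a mean, with positive weights, of the numbers $(a_i+b_i+3)/2$.

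By minimality, the map $\H^1(\A\otimes\Omega^1(1))\to\H^1(\B\otimes\Omega^1(1))$ is zero. If $a_n\le0$ and $b_n\le2$, Bott's formula therefore gives
\begin{equation}\label{omega}
\h^0(\F\otimes\Omega^1(1))=\#\{j:a_j=-1\}+3\,\#\{i:b_i=1\}+8\,\#\{i:b_i=2\}.
\end{equation}

The complement of a proper block of $\f$ is a coblock. Both submatrices are minimal and have non-zero determinant. By the snake lemma, the cokernel of the block is a subsheaf of $\F$, and the cokernel of the coblock is the quotient. The slope of a block or coblock means the slope of its cokernel. A block is \emph{destabilising} if its slope exceeds $\pp(\F)$.

\subsection{Slope bounds}

A type is \emph{connected} if $a_i<b_i$ for all $i$ and $a_{i+1}<b_i$ for all $i<n$. The second condition says that consecutive intervals $I_i$ meet. Hence the labels $e_1\ge e_2\ge\cdots$ of a connected type have no gaps: $e_{j+1}\ge e_j-1$.

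If $b_i\le a_{i+1}$, then the last $n-i$ rows and columns of $\f$ form a block, and each of its labels exceeds all the remaining ones. Breaking $\f$ at every such $i$ makes it block triangular, with connected diagonal pieces. The last piece gives a subsheaf $\S(\F)$ and the first gives a quotient $\Q(\F)$. If there is more than one piece, then $\pp(\S(\F))>\pp(\F)$. This proves the following.

\begin{prop}\label{connected}
The type of a semi-stable sheaf is connected.
\end{prop}

Put $\gamma(r)=(r-1)(r-2)/(2r)$. For $r=1,\dots,5$ its values are $0,\,0,\,\frac13,\,\frac34,\,\frac65$.

\begin{prop}\label{bounds}
If $\F$ is pure of multiplicity $r\le5$, then
\begin{align}
\pp(\S(\F))&\ge b_n+1-\tfrac{r-1}{2}, & \pp(\Q(\F))&\le a_1+2+\tfrac{r-1}{2},\label{outer}\\
\pp(\S(\F))&\ge a_n+2-\gamma(r), & \pp(\Q(\F))&\le b_1+1+\gamma(r).\label{inner}
\end{align}
If $r=5$, equality on the left of \eqref{inner} forces $\F$ to have type $\ty{k-3,k}{k+1,k+1}$ with $k=a_n$. Equality on the right forces the type $\ty{k-1,k-1}{k,k+3}$ with $k=b_1$.
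\end{prop}

\begin{proof}
The statements about $\Q(\F)$ are obtained from those about $\S(\F)$ by changing the signs of the labels. Let $e_1\ge\dots\ge e_s$ be the labels of $\S(\F)$, so that $s\le r$. We have $e_1=b_n+1$ and $e_j\ge e_1-(j-1)$. Taking the mean gives \eqref{outer}.

Put $t=a_n+2$. If $\S(\F)$ has a single interval, all its labels are at least $t$. Otherwise $t$ lies in both $I_{n-1}$ and $I_n$, so $e_1\ge e_2\ge t$. Then $e_1,\dots,e_s$ are at least
\[
t,\ t,\ t-1,\ \dots,\ t-(s-2),
\]
whose mean is $t-\gamma(s)\ge t-\gamma(r)$. This proves \eqref{inner}.

If $r=5$ and equality holds, then $s=5$ and the labels are $t,t,t-1,t-2,t-3$. Each interval after the first repeats a label. So there are exactly two intervals, namely $\{t-3,\dots,t\}$ and $\{t\}$. This is the stated type.
\end{proof}

\subsection{Stability criteria}

\begin{theorem}\label{criterion}
Let $\f$ be an injective minimal morphism whose cokernel $\F$ has Hilbert polynomial $6m+\chi$, with $0\le\chi\le3$. Then $\F$ fails to be semi-stable if and only if
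\begin{enumerate}
\item[(a)] $\f$ has a destabilising block, or
\item[(b)] $\f$ has type $\ty{\bar3\bar3}{\bar11}$ and the entries of its first row have a common factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) contradicts semi-stability. In case (b) we have $\pp(\F)=1/6$, and $\F$ maps onto $\O_C(-1)$, where $C$ is the line or conic defined by the common factor. This quotient has slope at most $0$.

Conversely, assume that $\F$ is not semi-stable. Let $\F'$ be the first step of its Harder--Narasimhan filtration and put $\F''=\F/\F'$. These sheaves are pure, of multiplicities $r'+r''=6$, and
\begin{equation}\label{HN}
\pp(\S(\F''))<\pp(\F')\le\pp(\Q(\F')).
\end{equation}
Let $\A'\to\B'$ and $\A''\to\B''$ be their minimal resolutions. Let $a',b'$ be the smallest twists in $\A',\B'$, and let $a'',b''$ be the largest twists in $\A'',\B''$. Substituting \eqref{outer} and \eqref{inner} in \eqref{HN} gives
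\[
b''-a'<3,\qquad\qquad a''-b'<\gamma(r')+\gamma(r'')-1 .
\]

By the first inequality, $\Ext^1(\B'',\F')\subset\Ext^2(\B'',\A')=0$. So $\B''\to\F''$ lifts to $\F$, and the horseshoe lemma gives a resolution
\begin{equation}\label{shoe}
0\longrightarrow\A'\oplus\A''\longrightarrow\B'\oplus\B''\longrightarrow\F\longrightarrow0
\end{equation}
in which $\A'\to\B'$ is a block. If \eqref{shoe} is minimal, it is equivalent to $\f$, and (a) holds.

Suppose that \eqref{shoe} is not minimal. Then its component $\A''\to\B'$ has a non-zero constant entry, so $a''\ge b'$. The number $\gamma(r')+\gamma(r'')-1$ is negative unless $\{r',r''\}=\{1,5\}$, when it equals $1/5$. By the second inequality, $\{r',r''\}=\{1,5\}$ and $a''=b'$. Call this integer $k$. Note that the slopes in \eqref{HN} have denominators at most $5$.

If $r'=1$, then $\pp(\F')=k+1$, so $k+\frac45\le\pp(\S(\F''))<k+1$. Equality must hold in \eqref{inner}. Then $\chi=(k+1)+(5k+4)\equiv5\pmod 6$, which is excluded.

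If $r''=1$, then $\pp(\F'')=k+2$, so $k+2<\pp(\Q(\F'))\le k+\frac{11}5$. Again equality holds in \eqref{inner}, and $\chi=(5k+11)+(k+2)$. Hence $k=-2$, and $\F'$, $\F''$ have types $\ty{\bar3\bar3}{\bar21}$, $\ty{\bar2}{\bar1}$. The matrix of \eqref{shoe} is
\[
\begin{bmatrix}\ell_1&\ell_2&c\\0&0&\ell\\g_1&g_2&h\end{bmatrix},
\]
of type $\ty{\bar3\bar3\bar2}{\bar2\bar11}$, with $c$ a non-zero constant. Cancelling $\O(-2)$ leaves a minimal matrix of type $\ty{\bar3\bar3}{\bar11}$ with first row $-c^{-1}\ell\,(\ell_1,\ell_2)$. Thus (b) holds.
\end{proof}

For most types the search for destabilising blocks can be carried out once and for all. Call an $(m+1)\times m$ matrix \emph{primitive} if it has no block, and an $m\times(m+1)$ matrix \emph{primitive} if it has no coblock. For $m=0$ these conditions are empty.

\begin{prop}\label{cut}
Let $\f$ be an injective minimal square matrix with cokernel $\F$. Assume that it has a cut with the following properties:
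\begin{enumerate}
\item[(i)] $\rank\A^-=\rank\B^-+1$;
\item[(ii)] the twists of $\A^-$ are smaller than those of $\A^+$, and likewise for $\B$;
\item[(iii)] $(a+b+3)/2<\pp(\F)$ for all twists $a$ of $\A^-$ and $b$ of $\B^-$, while $(a+b+3)/2>\pp(\F)$ for all twists $a$ of $\A^+$ and $b$ of $\B^+$.
\end{enumerate}
Then $\f$ has no destabilising block if and only if $\f^-$ and $\f^+$ are primitive.
\end{prop}

\begin{proof}
A block of $\f^+$ is a block of $\f$, and it is destabilising by (iii). A coblock of $\f^-$ is a coblock of $\f$ of slope less than $\pp(\F)$, so its complement is destabilising.

Assume now that $\f^\pm$ are primitive. By (ii), passing to an equivalent matrix preserves the cut and replaces $\f^\pm$ by equivalent matrices. Consider a block with $k^\pm$ columns in $\A^\pm$ and $l^\pm$ rows in $\B^\pm$.

If $l^+=0$, then $k^+=0$, because $\f$ has no zero column. The block lies inside $\f^-$, so by (iii) it is not destabilising. If $k^-=\rank\A^-$, then $l^-=\rank\B^-$, because $\f$ has no zero row. The complement of the block lies inside $\f^+$, and again the block is not destabilising.

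In the remaining case, primitivity gives $k^+<l^+$ and $\rank\B^--l^-<\rank\A^--k^-$. The second inequality says that $k^-\le l^-$. This contradicts $k^-+k^+=l^-+l^+$.
\end{proof}

\section{Classification of sheaves}

In this section we prove theorem \ref{main}(i).

\subsection{The possible types}

\begin{prop}\label{types}
The connected types of multiplicity $6$ with $\chi=1,2,3,0$ are the $7$, $7$, $9$, $9$ types listed in Tables 1--4.
\end{prop}

\begin{proof}
The listed types are distinct and connected, and each has six labels with sum $\chi$. To see that none is missing, we count all connected types up to twist. (This is the classical count of parallelogram polyominoes of area $6$.)

Such a type is determined by the lengths $l_i=b_i-a_i$, which form a composition of $6$, and by the overlaps $b_i-a_{i+1}$. The $i$-th overlap is any integer from $1$ to $\min(l_i,l_{i+1})$. So a composition contributes $\prod_i\min(l_i,l_{i+1})$ types. Of the $32$ compositions, $222$ contributes $4$ and $33$ contributes $3$. Each of
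\[
24,\quad 42,\quad 123,\quad 132,\quad 231,\quad 321,\quad 1122,\quad 1221,\quad 2211
\]
contributes $2$. The other $21$ have no two adjacent parts greater than $1$, and contribute $1$ each. The total is $4+3+18+21=46$.

Twisting changes $\chi$ by multiples of $6$. Changing the signs of the labels matches the types with $\chi\equiv1,2$ with those with $\chi\equiv5,4\pmod 6$. The tables thus account for $2\cdot7+2\cdot7+9+9=46$ types.
\end{proof}

By \ref{connected}, every semi-stable sheaf has one of these types. Formulas \eqref{coh} and \eqref{omega} give the second column of each table, and the triples within a table are distinct. It remains to check, for each type, that the stated condition is equivalent to semi-stability.

\subsection{The types with a cut}

Twenty-one types are listed with a cut. In each of them the twists of $\B^-$ do not exceed those of $\A^+$, so a minimal $\f$ does map $\A^+$ to $\B^+$. Hypotheses (i) and (ii) of \ref{cut} are visible in the tables. So is (iii): in $\f^-$ we always have $a+b\le-3$, strictly if $\chi=0$, and in $\f^+$ we always have $a+b\ge-2$, strictly if $\chi=3$.

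By \ref{criterion} and \ref{cut}, the cokernel is semi-stable exactly when $\f^-$ and $\f^+$ are primitive, except that for the type $\ty{\bar3\bar3}{\bar11}$ we need the stronger condition that the entries of $\f^-$ be coprime. The next claim shows that these are the conditions in the tables.

\begin{claim}\label{primitive}
Let $\psi$ be a matrix of size $m\times(m+1)$ or $(m+1)\times m$.
\begin{enumerate}
\item[(i)] If $\psi$ has two entries $f,g$ with $\deg f\le\deg g$, it is primitive if and only if $f\ne0$ and $f\nmid g$. For equal degrees this means that $f,g$ are linearly independent.
\item[(ii)] If $\psi$ has linear entries, it is primitive if and only if it is semi-stable. For $m=2$ this holds if and only if it has independent minors.
\item[(iii)] If $\psi$ has type $\ty{\bar3\bar2\bar2}{\bar1\bar1}$, it is primitive if and only if it satisfies $(*)$.
\item[(iv)] If $\psi$ is minimal of type $\ty{\bar3\bar3\bar2}{\bar2\bar1}$, it is primitive if and only if $\psi_{11}$ is independent, $\psi_{22}\ne0$, and no equivalent matrix has $\psi_{21}=0$.
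\end{enumerate}
\end{claim}

\begin{proof}
Part (i) says that neither entry can be made zero. For the first statement of (ii), a zero submatrix of size $q'\times p'$ violates semi-stability exactly when $p'+q'\ge m+1$.

A $2\times3$ matrix fails to be primitive exactly when some equivalent matrix has a zero column, or a row with two zeros. In (iv), the first two conditions are thus necessary. They are invariant under equivalence, and when they hold the only possible failure is $\psi_{21}=0$.

It remains to treat a $2\times3$ matrix as in (ii) or (iii). Independence of the minors, respectively $(*)$, is invariant under equivalence, and it fails if there is a zero column or a row with two zeros. Conversely, if it fails, then column operations produce a vanishing minor. Constant operations suffice in (ii). In (iii), either $d=0$, or we can arrange that $\det(q,l_1)=ud$ with $u\in S^1$, and then $\det(q+ul_2,l_1)=0$.

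By unique factorisation, the resulting singular $2\times2$ submatrix is the product of a column and a row. It has a column of linear forms, which we may assume to be non-zero. So the first factor has degree $0$ or $1$. In the first case a row operation gives the submatrix a zero row. In the second case a column operation gives it a zero column.
\end{proof}

\subsection{The remaining types}

Put $w(k)=(k+1)(3k+6-\chi)$. The \emph{weight} of a block is $\sum w(b)-\sum w(a)$, summed over the twists $b$ of its rows and $a$ of its columns. If its cokernel has Hilbert polynomial $r'm+\chi'$, the weight equals $6\chi'-\chi r'$. By \ref{criterion}, for the eleven types without a cut, semi-stability means that there is no block of positive weight.

\medskip\noindent
\emph{The case $\chi=1$.} At $\bar3,\bar2,\bar1,0$ the values of $w$ are $8,1,0,5$. For $X_1$, the block $\ty{\bar2}{0}$ has positive weight, while $\ty{\bar3}{\bar1}$, $\ty{\bar3}{0}$, $\ty{\bar2}{\bar1}$ have negative weight. The whole matrix has weight $0$. So the blocks of positive weight are $\ty{\bar2}{0}$ and the complements of the other three, as in Table 1.

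\medskip\noindent
\emph{The case $\chi=2$.} At $\bar2,\bar1,0$ the values are $2,0,4$. For $X_0$, a block of size $k$ with $v$ rows of twist $0$ has weight $4v-2k$. This is positive exactly for $(k,v)=(1,1)$, $(2,2)$, $(3,2)$, as in Table 2.

\medskip\noindent
\emph{The case $\chi=3$.} At $\bar3,\bar2,\bar1,0,1$ the values are $12,3,0,3,12$. For $X_0$ and $X_7$ all blocks have weight $0$. For $X_1$ the weight is positive exactly when the block contains the column of twist $\bar1$ but not the row of twist $\bar1$. This gives the three types in Table 3. For $X_4$ only $\ty{\bar2}{1}$ has positive weight, and this block exists exactly when $\f_{12}=0$.

\medskip\noindent
\emph{The case $\chi=0$.} At $\bar4,\bar3,\bar2,\bar1,0,1$ the values are $18,6,0,0,6,18$. For $X_0$ and for the type $\ty{\bar3\bar3}{00}$ all blocks have weight $0$. For $X_4$ only $\ty{\bar2}{1}$ has positive weight, and it exists exactly when $\f_{12}=0$.

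For $X_1$ the weight is positive exactly when the block contains the row of twist $0$ but not the column of twist $\bar3$. Such a block of size $k$ amounts to a zero submatrix of $\f_{12}$ of size $(4-k)\times k$. One exists if and only if $\f_{12}$ is not semi-stable.

The last type is $\ty{\bar3\bar3\bar2\bar1}{\bar2\bar100}$. If the condition on $\f_{11}$, $\f_{22}$ or $\f_{33}$ fails, there is a block of type $\ty{\bar3\bar2\bar1}{\bar100}$, $\ty{\bar2\bar1}{00}$ or $\ty{\bar1}{0}$, and each has positive weight. Assume that the three conditions hold; they are invariant under equivalence. Consider a block with $x,y,z$ columns of twists $\bar3,\bar2,\bar1$ and $s,u,v$ rows of twists $\bar2,\bar1,0$. The conditions give $s\ge x/2$, $u\ge y$ and $v\ge2z$. Hence
\[
x+y+z=s+u+v\ge x/2+y+z+v/2,
\]
so the weight $6(v-x)$ is not positive.

\medskip
This completes the proof of theorem \ref{main}(i).

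\section{The strata as quotients}

In this section we prove parts (ii) and (iii) of theorem \ref{main}.

\subsection{Codimensions}

Semi-stability is an open condition. If $X_i$ has one type, $W_i$ is therefore open in the vector space of minimal morphisms. If $X_i$ has several types, these are exactly the types obtained from the longest one by cancellation. Then $W_i$ is open in $\Hom(\A_i,\B_i)$, and the general cokernel has the shortest type. In both cases $W_i$ is smooth and irreducible, and all sheaves of class $i$ have the same Hilbert function.

Every listed type is the type of a stable sheaf. For $n>1$, put powers of $X$ at the places $(j,j)$, powers of $Y$ at $(j,j+1)$, a monomial $Y^kZ$ at $(n,1)$, and zeros elsewhere. By connectedness these monomials have positive degree. The determinant is $X^6\pm Y^5Z$, and for $n=1$ we take this form itself. It is irreducible, so the cokernel has rank $1$ on an integral curve and is stable. Thus $X_i$ is irreducible and $X_i^\st$ is dense in it.

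Let $\A,\B$ be the bundles of the shortest type of $X_i$, and let $\nu$ be the number of pairs $(j,k)$ with $b_j=a_k$. The minimal morphisms form a space of dimension $\hom(\A,\B)-\nu$. If $\Coker(\f)$ is stable, the stabiliser of $\f$ in $\Aut(\A)\times\Aut(\B)$ consists of the invertible pairs $(c+\sigma\f,\,c+\f\sigma)$ with $c\in\C^*$ and $\sigma\in\Hom(\B,\A)$. Hence
\[
\dim X_i=\hom(\A,\B)+\hom(\B,\A)-\hom(\A,\A)-\hom(\B,\B)+1-\nu .
\]
We have $\h^0(\O(k))+\h^0(\O(-k))=k^2+2-\epsilon(k)$, where $\epsilon(k)=0,0,0,1,3,6,10$ for $|k|=0,\dots,6$. The terms $k^2+2$ contribute $(\sum b_j-\sum a_j)^2=36$. Therefore
\[
37-\dim X_i=\nu+\sum_{j,k}\epsilon(b_j-a_k)-\sum_{j<k}\big(\epsilon(a_k-a_j)+\epsilon(b_k-b_j)\big).
\]
This gives the last column of the tables.

\subsection{The quotient maps}

We shall use the following standard fact. Let a connected group $H$ act on a smooth irreducible variety $P$. Let $P\to T$ be a morphism onto a variety, with Zariski local sections, whose fibres are free orbits. Then $P\to T$ is a locally trivial principal bundle and $T$ is smooth. Indeed, a section over $T'$ gives a bijective morphism $T'\times H\to P|_{T'}$, which is an isomorphism by Zariski's main theorem.

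\begin{claim}\label{families}
Consider a flat family $(\F_t)_{t\in T}$ of pure one-dimensional sheaves with constant Hilbert function, over a reduced variety. Any resolution $0\to\A\to\B\to\F_t\to0$ of one fibre by sums of line bundles extends to a resolution of the family near $t$.
\end{claim}

\begin{proof}
By Grauert's theorem, sections of the twists of $\F_t$ extend near $t$. So $\B\to\F_t$ extends, and remains surjective near $t$. Its kernel is a flat family with fibre $\A$ at $t$. Since $\H^1(\A(k))=0$ for all $k$, cohomology and base change extends the identity of $\A$ to a map from the constant family $\A$ to this kernel. This map is an isomorphism near $t$.
\end{proof}

\begin{prop}\label{quotient}
The set $X_i^\circ$ is locally closed, and $W_i^\circ\to X_i^\circ$ is a categorical quotient. It is a geometric quotient over $X_i^\st$, and a good quotient if $i=0$.
\end{prop}

\begin{proof}
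By Simpson's construction \cite[section 4.3]{huybrechts-lehn}, there is a good quotient $\pi\colon R\to\M(6,\chi)$ by a group $\GL(N)$. Here $R$ parametrises semi-stable sheaves $\F$ with a basis of $\H^0(\F(m))$, for a fixed large $m$. The orbits are the isomorphism classes, and the closed orbits are those of the polystable sheaves.

The locus $R_i\subset R$ of sheaves of class $i$ is locally closed by semi-continuity. A fibre of $\pi$ meets a closed invariant set if and only if its closed orbit lies in that set. Hence
\[
X_i^\circ=\pi(\overline R_i)\setminus\pi(\overline R_i\setminus R_i),
\]
which is locally closed. In characteristic zero $\overline R_i\to\pi(\overline R_i)$ is a good quotient. Hence so is its restriction $R_i^\circ\to X_i^\circ$ over $X_i^\circ$, and $R_i^\circ\subset R_i$.

Choosing bases gives, locally on $W_i^\circ$, morphisms to $R_i^\circ$. Claim \ref{families} gives, locally on $R_i^\circ$, morphisms to $W_i^\circ$. All of them preserve the isomorphism class of the sheaf, and on both sides the orbits are the isomorphism classes. So they identify the invariant open subsets of the two varieties, and also the invariant morphisms defined on these subsets. The local pieces glue because the varieties are reduced.

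It follows that $W_i^\circ\to X_i^\circ$ is a categorical quotient and has all the properties of a good quotient, except possibly that of being affine. Over $X_i^\st$ its fibres are orbits, so there it is a geometric quotient.

Let $i=0$, so that $\Hom(\B_0,\A_0)=0$. Let $P\to W_0^\circ$ be the principal $\GL(N)$-bundle of bases of $\H^0(\Coker(\f)(m))$. Isomorphisms of cokernels lift uniquely to the resolutions. So the fibres of $P\to R_0^\circ$ are free orbits of $\Aut(\A_0)\times\Aut(\B_0)$. This map has local sections by \ref{families}, so it is a principal bundle, hence affine. For an affine open $U\subset X_0^\circ$ the variety $P|_U$ is therefore affine. So is its quotient by $\GL(N)$, which is the preimage of $U$ in $W_0^\circ$.
\end{proof}

\begin{prop}\label{polystable}
The sets $X_i^\st$, $X_i^\circ$, $X_i$ are related as stated in subsections 1.3--1.6. For $\chi=0$, a properly semi-stable sheaf with $\h^1(\F)=3$ has stable factors $\O_L(-1)$ and $\O_Q(1)$, where $L$ is a line and $Q$ is a quintic.
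\end{prop}

\begin{proof}
Let $\F$ be properly semi-stable, so that $\chi\ne1$. Its stable factors have connected types, so their labels have no gaps.

If $\chi=2$, both factors have labels $0,0,1$ and type $\ty{\bar2\bar2}{\bar10}$. The three cohomology groups of Table 2 vanish for them, hence for $\F$. So $\F$ has class $0$.

Put $\T=\Omega^1(1)$ if $\chi=3$, and $\T=\O$ if $\chi=0$. Each stable factor $\E$ satisfies $\h^0(\E\otimes\T)=\h^1(\E\otimes\T)$. If this number is non-zero for at most one factor, then $\h^0(\F\otimes\T)$ is the same for $\F$ as for the associated polystable sheaf.

If $\chi=3$, the factors have types $\ty{\bar2}{0}$, $\ty{\bar2\bar2}{00}$, $\ty{\bar2\bar2\bar1}{\bar100}$ or $\ty{\bar3}{1}$, with $\h^0(\E\otimes\T)=0,0,1,3$. At most one factor has multiplicity $4$. So either $\F$ and its polystable sheaf have the same class, $0$ or $1$, or both have $\h^0(\F\otimes\T)=3$. In the last case the polystable sheaf has type $\ty{\bar3\bar2}{01}$, hence class $4$.

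If $\chi=0$, a factor of multiplicity $r$ has $\h^0(\E)=0$ when $r\le2$, and $\h^0(\E)\le1$ when $r\le4$. Two factors have sections only if both have labels $-1,0,1$, that is, if they are structure sheaves of cubics. Then $\F$ has class $1$ or $2$, and its polystable sheaf has class $2$. In all other cases $\F$ and its polystable sheaf have the same $\h^1$. The value $3$ requires a factor with labels $-2,\dots,2$, which is $\O_Q(1)$. The polystable sheaf $\O_L(-1)\oplus\O_Q(1)$ has class $4$.
\end{proof}

\subsection{Geometric descriptions}

For $\chi=3$ or $0$, the set $W_0$ is the union of the non-vanishing loci of the coefficients of $\det(\f)$, which are semi-invariants. It is thus a saturated open set of semi-stable Kronecker modules. By uniqueness of categorical quotients, $X_0$ is open in $\N(6,3,3)$, respectively $\N(3,6,6)$. Likewise $X_7\simeq\P(S^6)$ for $\chi=3$. The other descriptions come from one construction, for which we need two claims.

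\begin{claim}\label{bases}
In cases (i)--(iii) of \ref{primitive}, the primitive matrices of a given type form a locally trivial principal bundle, under the automorphism group modulo scalars, over a smooth projective variety.
\end{claim}

\begin{proof}
By the fact recalled in 4.2, it suffices to give a map with local sections onto a projective variety, whose fibres are free orbits.

If all entries have the same degree, we take the Kronecker moduli space. It is projective and fine, and parametrises stable modules, because $m$ and $m+1$ are coprime \cite{king}. For two entries $f,g$ of degrees $d<e$ we take the bundle over $\P(S^d)$ with fibre $\P(S^e/fS^{e-d})$. For $(d,e)=(1,2)$ this is $\Hilb(2)$, and for $(2,3)$ it is a $\P^6$-bundle over $\P^5$.

In case (iii), consider the pairs $(\E,s)$ in which $\E$ is semi-stable with Hilbert polynomial $2m+6$, and $s$ is a non-zero section lying in no proper subsheaf of the same slope. These are the semi-stable pairs for a small positive parameter, and all of them are stable. They have no non-trivial automorphisms, and they have a projective moduli space $\mathbf Y$ with a universal family \cite{systems,he}.

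By \ref{connected} such an $\E$ is the cokernel of a matrix $(l_1,l_2)$ of type $\ty{11}{22}$. Conversely, every injective matrix of this type has a semi-stable cokernel $\E$, as $\H^0(\E(-3))=0$. The proper subsheaves of the same slope are the sheaves $\O_L(2)$, and lifting the generator shows that they come from blocks of type $\ty{1}{2}$. The section $s$ lifts to a column $q$ of quadrics, unique modulo $l_1,l_2$. So the conditions on $s$ say that $(q,l_1,l_2)$ has no coblock. Thus the primitive matrices map onto $\mathbf Y$ with free orbits as fibres. Local sections exist by \ref{families}. The dimension of $\mathbf Y$ is $24-14=10$.
\end{proof}

\begin{claim}\label{rank}
Let $\psi$ be a primitive $m\times(m+1)$ matrix of linear forms. Then $v\psi\ne0$ for every non-zero row $v$ of linear forms. If $m\le3$, then $\psi$ has generic rank $m$.
\end{claim}

\begin{proof}
Suppose that $v\psi=0$. We may assume that $v=(v_1,\dots,v_k,0,\dots,0)$ with $v_1,\dots,v_k$ independent, so $k\le3$. The linear syzygies of $v_1,\dots,v_k$ form a space of dimension $\binom k2\le k$. So the first $k$ rows of $\psi$ give a coblock, which is a contradiction.

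Suppose that $m\le3$ and that the generic rank is $\rho<m$. Cramer's rule gives a non-zero row $v$ of $\rho\times\rho$ minors with $v\psi=0$. By the first part, $\rho=2$, $m=3$, and the entries of $v$, which are the minors of two columns, are coprime. By the Hilbert--Burch theorem these two columns generate all syzygies of $v$. So the other columns can be made zero, which is again a contradiction.
\end{proof}

We now take any stratum described in 1.3--1.6 by a bundle or by a flag Hilbert scheme, leaving $X_3^\D$ to duality. We use the cut in the table. For $X_4$ with $\chi=3$ or $0$ we use the cuts $\ty{\bar3;\bar2}{;01}$ and $\ty{\bar4;\bar2}{;\bar11}$. In these two cases a block of $\f^+$ has non-negative weight, so $\f^+$ is primitive whenever the cokernel is stable. Let $U^\pm\to N^\pm$ be the bundles of primitive matrices $\f^\pm$ from \ref{bases}, with $N^\pm$ a point if the matrix is empty.

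\begin{prop}\label{bundle}
For these strata, $X_i^\st$ is isomorphic to an open subset of a locally trivial projective bundle over $N^-\times N^+$.
\end{prop}

\begin{proof}
The automorphisms that induce the identity on $\A^\pm$ and $\B^\pm$ translate $\theta$ by the image of
\begin{gather*}
\delta\colon\Hom(\A^-,\A^+)\oplus\Hom(\B^-,\B^+)\longrightarrow\Hom(\A^-,\B^+),\\
\delta(u,v)=\f^+u+v\f^- .
\end{gather*}
We claim that $\delta$ has constant rank on $U^-\times U^+$. For $X_0\subset\M(6,1)$ it is injective by \ref{rank}. In the other cases $\f^\pm$ have maximal generic rank, by \ref{primitive} and \ref{rank}. If $\B^-=0$, this makes $\delta$ injective.

If $\B^-\ne0$, then $X_i=X_i^\st$ by \ref{polystable}. A general $\theta$ makes $\f$ injective, so its cokernel is stable. An element $(u,v)$ of $\ker\delta$ induces an endomorphism of the cokernel with square zero, which must vanish. Hence $(u,v)=(-\sigma\f,\f\sigma)$ for a unique $\sigma\colon\B\to\A$. As $\f$ is generically invertible, $\sigma$ kills $\B^+$ and has image in $\A^+$. Every such $\sigma$ occurs, so $\ker\delta\simeq\Hom(\B^-,\A^+)$. This proves the claim.

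Thus $\Coker(\delta)$ is an equivariant vector bundle. Scalars act trivially on its projectivisation, which therefore descends to a locally trivial bundle $\mathbf P$ over $N^-\times N^+$. Let $W'$ be the set of $\f$ with $\f^\pm\in U^\pm$ and $\theta$ outside the image of $\delta$. The map $W'\to\mathbf P$ is a composite of locally trivial fibrations, and its fibres are the $G_i$-orbits. So it is a geometric quotient.

If $\theta$ lies in the image of $\delta$, then $\det(\f)=0$. So the morphisms with stable cokernel form an invariant open subset of $W'$, and we conclude by \ref{quotient}.
\end{proof}

The fibre of $\mathbf P$ has dimension $\dim X_i-\dim N^--\dim N^+$, which gives the values in 1.3--1.5.

The construction also applies to $X_1\subset\M(6,3)$ with the cut $\ty{\bar2\bar2\bar2;\bar1}{\bar1;000}$, if $U^\pm$ consist of the matrices with three independent entries. Each of $U^\pm$ is a single free orbit, so $\delta$ has constant rank and the base is a point. Hence $X_1$ is birational to $\P^{36}$.

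It remains to identify the flag Hilbert schemes. They occur for $X_5\subset\M(6,1)$, $X_6\subset\M(6,2)$ and $X_3,X_4\subset\M(6,0)$, where $\A^-=\O(-4)$ and $\B^-=0$. Consider the open subset of $N^+$ on which the maximal minors of $\f^+$ are coprime. By the Hilbert--Burch theorem, $\Coker(\f^+)=\I_Z(2)$ there. This identifies the open subset with, respectively, $\Hilb(2)$, $\P^2$, the non-collinear locus of $\Hilb(3)$, and the collinear locus. It is all of $N^+$ except in the case of $X_3$.

Over this subset the fibre of $\Coker(\delta)$ is $\H^0(\I_Z(6))$, and the class of $\theta$ is $\det(\f)$. So $\mathbf P$ restricts to the variety of pairs $(C,Z)$, and $\F=\I_{Z/C}(2)$. For $\chi=1,2$ all these sheaves are stable, which gives $\Hilb(6,2)$ and $\Hilb(6,1)$.

Let $\chi=0$. By \ref{polystable}, $\F$ is stable unless it contains a sheaf $\O_L(-1)$ or $\O_Q(1)$. If, in the case of $X_3$, the minors of $\f^+$ have a common factor, then dividing by it leaves three independent linear forms. They define a surjection from $\F$ onto some $\O_Q(1)$, so $\F$ is not stable.

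In the remaining cases $\F=\I_{Z/C}(2)$. It contains no $\O_L(-1)$, since the subsheaf of $\O_C(2)$ killed by a linear form is $0$ or $\O_L(-3)$. A subsheaf $\O_Q(1)$ is generated by a section of $\I_{Z/C}(1)$ that is killed by a quintic. Such a section exists exactly when $Z$ lies on a line contained in $C$. This gives the descriptions in 1.6 and completes the proof of theorem \ref{main}.

\begin{remark}
In \cite{sextics} all the sets $X_i$ are called locally closed. Where they overlap at properly semi-stable points, this has to be read as a statement about $X_i^\circ$ or $R_i$. For example, in $\M(6,0)$ the set $X_4^\st$ lies in $\overline X_3\setminus X_3$, because $\Hilb(6,3)$ is irreducible. Its closure contains the properly semi-stable points of $X_3$, so $X_3$ is not open in its closure.
\end{remark}

\end{document}
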